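\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\hb}{\widehat b}
\newcommand{\hW}{\widehat W}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Root-$n$ Generalization Error Estimation\\ for Primal--Dual Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

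\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main result of \citet{TB26}: under
Gaussian design, two corrected training errors, one covariance-dependent and one
covariance-free, estimate the prediction risk of every iterate of a Lipschitz
primal--dual recursion. The proof rests on Gaussian integration by parts and the
Poincar\'e inequality, and never reruns the algorithm on a reduced sample. Its
main new step shows that the divergence with respect to the rows of the design
acts, up to a bounded error, as multiplication by a random matrix. This compares
the two corrections directly. As a by-product, the rate for the covariance-free
estimator improves from $n^{-1/4}$ to the optimal $n^{-1/2}$, and Lipschitz test
losses require no moment of the noise.
\end{abstract}

\section{Introduction}

This paper revisits the estimation of prediction risk along the path of a
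primal--dual algorithm. Methods such as that of \citet{CP11} are used to fit
regression models with a non-differentiable loss, for example least absolute
deviations or the square-root Lasso. The risk of their iterates need not
decrease with time, so deciding when to stop calls for a risk estimate at each
step.

For minimizers of a penalized loss, risk estimates based on the formula of
\citet{Stein81} were developed by \citet{Bellec23} and \citet{BS22}. They were
carried over to gradient-type iterates by \citet{BT24} and \citet{TB24}, and
\citet{HX24} obtained related estimates from state evolution. The work closest
to ours is \citet{TB26}, which treats a general recursion with primal iterates
$\hb^t$ and dual iterates $u^t$. For a test loss $\ell$, it estimates the risk
$\cR_t$ of $\hb^t$ by
\begin{equation}\label{eq:estimators}
\begin{aligned}
\widetilde\cR_t&=\frac1n\sum_{i=1}^n
\ell\Bigl(y_i,\,x_i^\top\hb^t-\sum_{s=1}^tW_{t+1,s}\,u_i^s\Bigr),\\
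\widehat\cR_t&=\frac1n\sum_{i=1}^n
\ell\Bigl(y_i,\,x_i^\top\hb^t-\sum_{s=1}^t\hW_{t+1,s}\,u_i^s\Bigr).
\end{aligned}
\end{equation}
The matrix $W$ involves the design covariance, whereas $\hW=K^{-1}A$ is computed
from the data. Tan and Bellec prove error bounds of order $n^{-1/2}$ for
$\widetilde\cR_t$ and $n^{-1/4}$ for $\widehat\cR_t$, and suggest that the second
rate can be improved. Their proof, the only one we know of, occupies six
appendices and more than twenty-five lemmas. It develops stability estimates for
the algorithm rerun without one or two observations. It then compares $\hW$ with
$W$ through a cancellation among three matrix identities, whose errors are
bounded by two inequalities from \citet{TRB22}.

The proof given here has two preliminary lemmas and differs in three ways.
First, it integrates out a row of the design instead of deleting an observation,
so the Poincar\'e inequality replaces all the stability estimates. Second, it
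holds the noise fixed and averages over it separately, so one argument covers
both Lipschitz and squared test losses. Third, it compares the two corrections
directly, using a matrix representation of the divergence. The three matrix
identities and the two imported inequalities are then unnecessary, and the rate
becomes $n^{-1/2}$.

Several ingredients are borrowed. The estimators, the change to isotropic
coordinates, the contractions in Lemma~\ref{lem:chain} and the plan of passing
through a leave-one-out prediction come from \citet{TB26}. The approximation in
Lemma~\ref{lem:div}(a) is that of \citet{BZ23}. \citet{Bellec23} and
\citet{BS22} apply it one row or column at a time, and the chi-square bound of
\citet{Bellec23} is a quadratic antecedent of Proposition~\ref{prop:first}. The
covariance identity \eqref{eq:swap} is a form of the leave-two-out device of
stability theory; see \citet{RZM20} and \citet{BKZ20}. To our knowledge,
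Lemma~\ref{lem:div}(b) and Proposition~\ref{prop:weights} are new.

Section~\ref{sec:iteration} recalls the recursion, Section~\ref{sec:results}
states the results, and Section~\ref{sec:discussion} discusses their scope.
Appendices~\ref{app:strategy} and~\ref{app:main} contain the complete proofs.

\section{Regression Model and General Iterations}\label{sec:iteration}

The data are $X\in\R^{n\times p}$, with rows $x_i^\top$, and
$y=Xb^*+\ep\in\R^n$. Starting from $u^0=0\in\R^n$ and $\hb^0=0\in\R^p$, the
algorithm computes, for $t=1,\dots,T$,
\begin{equation}\label{eq:iteration}
\boxed{\begin{aligned}
u^t&=\phi^t(u^0,\dots,u^{t-1},v^0,\dots,v^{t-1}),
&\qquad v^s&=(y-X\hb^s)/\sqrt n,\\
\hb^t&=\psi^t(\hb^0,\dots,\hb^{t-1},\eta^0,\dots,\eta^t),
&\eta^s&=X^\top u^s/\sqrt n.
\end{aligned}}
\end{equation}
The maps $\phi^t$ and $\psi^t$ are Lipschitz, and need not be separable or
smooth. In the Chambolle--Pock algorithm they are proximal maps applied to
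linear combinations of the latest arguments.

Let $\Phi^u_{t,s},\Phi^v_{t,s}$ be the Jacobian blocks of $\phi^t$ with respect
to $u^s,v^s$, and $\Psi^b_{t,s},\Psi^\eta_{t,s}$ those of $\psi^t$ with respect
to $\hb^s,\eta^s$, evaluated along the trajectory. We keep the convention of
\citet{TB26} and \citet[Section~2.2]{BT24}, under which the blocks are modified
at non-differentiability points so as to satisfy the chain rule. Precisely, our
results hold for any measurable choice of blocks with two properties: their
operator norms are at most the Lipschitz constant of the map, and, with $\ep$
fixed, the chain rule for \eqref{eq:iteration} holds at almost every $X$.

\section{Risk Estimation for General Iterations}\label{sec:results}

Throughout, $C$ denotes a constant that depends only on $T$ and on the
parameters $\gamma,\zeta,\kappa$ below. Its value may change from line to line.

\begin{assumption}\label{as:design}
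The rows of $X$ are independent $N(0,\Sigma)$ vectors, the eigenvalues of
$\Sigma$ lie in $[\kappa^{-1},\kappa]$, $\|b^*\|\le\zeta$, and $p/n\le\gamma$.
The entries of $\ep$ are i.i.d.\ and independent of $X$.
\end{assumption}

\begin{assumption}\label{as:algorithm}
For $1\le t\le T$, the maps $\phi^t$ and $\psi^t$ are $\zeta$-Lipschitz,
$\sup\|\phi^t\|\le\zeta$, and $\|\psi^t(0)\|\le\zeta$.
\end{assumption}

\subsection{Generalization error}

With $(x_{\rm new},y_{\rm new})$ a fresh observation from the same model, the
target is
\[
\cR_t=\E\bigl[\ell(y_{\rm new},x_{\rm new}^\top\hb^t)\mid X,y\bigr].
\]

\begin{assumption}\label{as:loss}
The loss $\ell$ is measurable, and one of the following holds:
\begin{enumerate}
\item[(i)] $\ell(y,0)=0$ and $\ell(y,\cdot)$ is $1$-Lipschitz for every $y$;
\item[(ii)] $\ell(y,a)=(y-a)^2-y^2$ and $\E\ep_1^2\le\zeta$.
\end{enumerate}
\end{assumption}

These are the assumptions of \citet{TB26} with two conditions removed:
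$\E\ep_1=0$, and $\E|\ep_1|\le\zeta$ in case~(i).

\subsection{Construction of the triangular matrices}

Given inputs $\alpha^t\in\R^n$ and $\beta^t\in\R^p$, run the linearized
recursion
\begin{equation}\label{eq:linear}
\begin{aligned}
\dot v^{t-1}&=\frac{\alpha^t-X\dot b^{t-1}}{\sqrt n},
&\qquad\dot u^t&=\sum_{s<t}\bigl(\Phi^u_{t,s}\dot u^s+\Phi^v_{t,s}\dot v^s\bigr),\\
\dot\eta^t&=\frac{\beta^t+X^\top\dot u^t}{\sqrt n},
&\dot b^t&=\sum_{s<t}\Psi^b_{t,s}\dot b^s+\sum_{s\le t}\Psi^\eta_{t,s}\dot\eta^s
\end{aligned}
\end{equation}
from $\dot u^0=0$ and $\dot b^0=\dot\eta^0=0$. Its output is linear in the
inputs:
\[
\dot b^{t-1}=\sum_{s<t}\bigl(P_{ts}\alpha^s+Q_{ts}\beta^s\bigr),
\qquad P_{ts}\in\R^{p\times n},\quad Q_{ts}\in\R^{p\times p}.
\]
Set $P_{ts}=0$ and $Q_{ts}=0$ for $s\ge t$, and define $T\times T$ matrices by
\begin{equation}\label{eq:weights}
W_{ts}=\tr(\Sigma Q_{ts}),\qquad
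A_{ts}=\frac{\tr(X^\top XQ_{ts})}{n},\qquad
K_{ts}=\mathbf 1_{\{t=s\}}-\frac{\tr(XP_{ts})}{n}.
\end{equation}
Since $K$ is lower triangular with unit diagonal, $\hW=K^{-1}A$ always exists.

These are exactly the weights of \citet[Appendices H.2--H.3]{TB26}. In their
notation, $\widetilde P_{t,s}=P_{t+1,s}$, $\widetilde Q_{t,s}=Q_{t+1,s}$,
$\check K=-\sqrt n\,K$ and $\check A=-\sqrt n\,A$, so that
$\check K^{-1}\check A=\hW$.

\subsection{Covariance-dependent risk estimator}

The correction in $\widetilde\cR_t$ is close to the divergence of $\hb^t$ with
respect to $x_i$, taken in isotropic coordinates. Subtracting this divergence
from $x_i^\top\hb^t$ has nearly the same effect as averaging $\hb^t$ over $x_i$.
The averaged iterate is independent of $x_i$, which can therefore serve as a
test point.

\begin{theorem}\label{thm:tilde}
Under Assumptions~\ref{as:design}--\ref{as:loss}, for $0\le t<T$,
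\[
\E\bigl|\widetilde\cR_t-\cR_t\bigr|\le\frac{C}{\sqrt n}.
\]
\end{theorem}

This is the bound of \citet[Section~3.3]{TB26}.

\subsection{Covariance-free risk estimator}

Write $h_t=\hb^{t-1}-b^*$, $H=[h_1,\dots,h_T]$ and $F=[u^1,\dots,u^T]$. The two
corrections are the columns of $FW^\top$ and $F\hW^\top$, so the task is to show
that $FA^\top\approx FW^\top K^\top$. The row-wise divergence of $H$ is close to
$FW^\top$. We construct a matrix $M\approx HK^\top$ whose row-wise divergence is
close to $FA^\top$. One cannot simply take divergences in $M\approx HK^\top$,
because $K$ may be a discontinuous function of $X$. However, on the pair $(H,M)$
the divergence is close to left multiplication by a single random matrix $B$.
Hence
\[
FA^\top\approx BM\approx BHK^\top\approx FW^\top K^\top,
\]
and $K$ is never differentiated. Proposition~\ref{prop:weights} makes this
precise and leads to the second theorem.

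\begin{theorem}\label{thm:hat}
Under Assumptions~\ref{as:design}--\ref{as:loss}, for $0\le t<T$ and $r>0$,
\[
\E\bigl|\widehat\cR_t-\widetilde\cR_t\bigr|\le\frac{C}{\sqrt n},\qquad
\E\bigl|\widehat\cR_t-\cR_t\bigr|\le\frac{C}{\sqrt n},\qquad
\P\bigl(|\widehat\cR_t-\cR_t|>r\bigr)\le\frac{C}{r\sqrt n}.
\]
\end{theorem}

\citet[Section~3.4]{TB26} bound the first expectation, restricted to a
high-probability event, by $Cn^{-1/4}$, and the probability by
$e^{-n/2}+C/(rn^{1/4})$. Theorem~\ref{thm:hat} implies both bounds. It also
sharpens their guarantee for early stopping.

\begin{corollary}[Early stopping]\label{cor:stop}
Under the same assumptions, if $\widehat t$ minimizes $\widehat\cR_t$ over
$0\le t<T$, then $\E[\cR_{\widehat t}-\min_{t<T}\cR_t]\le C/\sqrt n$.
\end{corollary}

\begin{remark}
Neither estimator has a better rate under these assumptions. Take $\Sigma=I_p$,
$\phi^t\equiv0$, $\psi^t\equiv\zeta e_1$ and $\ell(y,a)=a$. For $t\ge1$ we have
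$\cR_t=0$, while both estimators equal $\zeta n^{-1}\sum_ix_{i1}$, whose mean
absolute value is $\zeta\sqrt{2/(\pi n)}$.
\end{remark}

\section{Discussion}\label{sec:discussion}

Both Gaussian-design theorems of \citet{TB26} follow from one derivative formula
and two approximations of the divergence. The algorithm enters the proof only
through that formula and its norm bounds, \eqref{eq:derivative} and
\eqref{eq:size} below. As in the original result, the constants depend on $T$,
and we have not tried to optimize this dependence. The separate universality
theorem of Tan and Bellec, for square-root ridge with non-Gaussian design, is
not reproved here.

\appendix
\bigskip
\noindent\textbf{Appendix roadmap.}
Appendices~\ref{app:notation} and~\ref{app:decomposition} reduce to isotropic
design and split the error into residuals. Appendix~\ref{app:lemmas} proves the
two lemmas. Appendix~\ref{app:first} bounds the residuals for
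Theorem~\ref{thm:tilde}, and Appendix~\ref{app:second} compares the two
corrections for Theorem~\ref{thm:hat}. Appendix~\ref{app:main} concludes.

\section{Proof strategy and residual bounds}\label{app:strategy}

\subsection{Notation and reduction to isotropic design}\label{app:notation}

The symbol $\|\cdot\|$ denotes the Euclidean or Frobenius norm. Let
$L=2+\|X\Sigma^{-1/2}\|_\op/\sqrt n$, and write $a\lesssim a'$ if $a\le L^Ca'$
almost surely. A standard Gaussian $n\times p$ matrix has operator norm larger
than $\sqrt n+\sqrt p+s$ with probability at most $e^{-s^2/2}$
\citep[Theorem~II.13]{DS01}. Hence every fixed moment of $L$ is at most $C$.

Unless stated otherwise, $\ep$ is held fixed and all quantities are functions of
$X$. No constant depends on $\ep$. We write $\E_X$ for expectation over $X$, and
$\E_i$ and $\E'_j$ for integration over the row $x_i$ alone and over the column
$c_j=Xe_j$ alone. For a vector or matrix $V=V(X)$, put
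\[
\|V\|_{L^q}=(\E_X\|V\|^q)^{1/q},\qquad
\partial_{ij}V=\frac{\partial V}{\partial x_{ij}},\qquad
\|\partial V\|^2=\sum_{i,j}\|\partial_{ij}V\|^2.
\]
A function is \emph{regular} if it is locally Lipschitz and its gradient has
polynomial growth. Products and partial Gaussian integrals of regular functions
are regular, and such integrals commute with derivatives in the remaining
variables.

By the chain rule, the derivative of \eqref{eq:iteration} in a direction
$\dot X$ solves \eqref{eq:linear} with $\alpha^t=-\dot Xh_t$ and
$\beta^t=\dot X^\top u^t$. The locally Lipschitz function $h_t$ therefore has
derivative
\begin{equation}\label{eq:derivative}
\dot h_t=\sum_s\bigl(-P_{ts}\dot Xh_s+Q_{ts}\dot X^\top u^s\bigr)
\end{equation}
almost everywhere. Moreover,
\begin{equation}\label{eq:size}
\|F\|+\|H\|\lesssim1,\qquad
\|P_{ts}\|_\op+\|Q_{ts}\|_\op\lesssim n^{-1/2}.
\end{equation}
The first bound follows by induction from $\|u^t\|\le\zeta$,
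$\|\eta^t\|\lesssim1$ and
$\|\hb^t\|\le\zeta(1+\sum_{s<t}\|\hb^s\|+\sum_{s\le t}\|\eta^s\|)$. The second
holds because each input of \eqref{eq:linear} carries a factor $n^{-1/2}$, while
$X/\sqrt n$ and the Jacobian blocks have operator norm $\lesssim1$.

Now replace $(X,b^*,\hb^t,P_{ts},Q_{ts})$ by
\[
\bigl(X\Sigma^{-1/2},\ \Sigma^{1/2}b^*,\ \Sigma^{1/2}\hb^t,\
\Sigma^{1/2}P_{ts},\ \Sigma^{1/2}Q_{ts}\Sigma^{1/2}\bigr),
\]
and transform $x_{\rm new}$ in the same way as the rows of $X$. This preserves
\eqref{eq:derivative}, \eqref{eq:size} and $\|b^*\|\le C$. It leaves $y$, $F$,
$X\hb^t$, $\cR_t$, $K$ and $A$ unchanged, and $W_{ts}$ is the trace of the new
$Q_{ts}$. Nothing else about the algorithm is used below, so we assume from now
on that $\Sigma=I_p$.

By \eqref{eq:weights}, \eqref{eq:size} and $K^{-1}=\sum_{m=0}^{T-1}(I_T-K)^m$,
\begin{equation}\label{eq:weight-size}
\|K\|+\|K^{-1}\|\lesssim1,\qquad\|W\|+\|\hW\|\lesssim\sqrt n.
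\end{equation}

\subsection{Error decomposition}\label{app:decomposition}

Fix $t<T$ and write $b=\hb^t$. Define three vectors of predictions by
\[
\widetilde z=Xb-FW^\top e_{t+1},\qquad
\widehat z=Xb-F\hW^\top e_{t+1},\qquad
\bar z_i=x_i^\top\E_ib.
\]
With $\cL(z)=n^{-1}\sum_i\ell(y_i,z_i)$, the estimators are
$\widetilde\cR_t=\cL(\widetilde z)$ and $\widehat\cR_t=\cL(\widehat z)$. Let
$g\sim N(0,I_p)$ be independent of the data, and put
$\rho_i(w)=\E_g\,\ell(g^\top b^*+\ep_i,g^\top w)$. Then
$\widetilde\cR_t-\cR_t=R_1+R_2+R_3+R_4$, where
\begin{align*}
R_1&=\frac1n\sum_i\rho_i(b)-\cR_t,
&R_2&=\frac1n\sum_i\bigl(\rho_i(\E_ib)-\rho_i(b)\bigr),\\
R_3&=\cL(\bar z)-\frac1n\sum_i\rho_i(\E_ib),
&R_4&=\cL(\widetilde z)-\cL(\bar z).
\end{align*}

Let $\lambda_i=1$ in case (i) of Assumption~\ref{as:loss} and
$\lambda_i=1+2|\ep_i|$ in case (ii). Then
$\Lambda=(n^{-1}\sum_i\lambda_i^2)^{1/2}$ satisfies $\Lambda\ge1$ and
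$\E\Lambda\le C$. In both cases, for all $m,a,a'\in\R$,
\begin{equation}\label{eq:increment}
|\ell(m+\ep_i,a)-\ell(m+\ep_i,a')|\le(\lambda_i+2|m|+|a|+|a'|)\,|a-a'|.
\end{equation}
By Cauchy--Schwarz, it follows that
\begin{equation}\label{eq:compare}
|\cL(z)-\cL(z')|\le
\frac1n\bigl(\sqrt n\,\Lambda+2\|Xb^*\|+\|z\|+\|z'\|\bigr)\|z-z'\|.
\end{equation}
We use this together with the following consequence of \eqref{eq:size} and
\eqref{eq:weight-size}:
\begin{equation}\label{eq:z-size}
\|Xb^*\|+\|\widetilde z\|+\|\widehat z\|\lesssim\sqrt n.
\end{equation}

\subsection{Preliminary lemmas}\label{app:lemmas}

For $V(X)\in\R^{p\times k}$ and $U(X)\in\R^{n\times k}$, define the row and
column divergences $\dv V\in\R^{n\times k}$ and $\dv'U\in\R^{p\times k}$ by
\[
(\dv V)_{is}=\sum_j\partial_{ij}V_{js},\qquad
(\dv'U)_{js}=\sum_i\partial_{ij}U_{is}.
\]

\begin{lemma}[Derivative contractions]\label{lem:chain}
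Let $U=XH$, and let $S\in\R^{n\times T}$ have $i$th row
$\sum_jc_j^\top\partial_{ij}U$. Then $H$ and $U$ are regular,
$\|\partial H\|\lesssim1$, $\|U\|+\|\partial U\|\lesssim\sqrt n$, and
\[
\|\dv H-FW^\top\|\lesssim n^{-1/2},\qquad
\|\dv'U-nHK^\top\|\lesssim1,\qquad
\|S-nFA^\top\|\lesssim\sqrt n.
\]
\end{lemma}

\begin{proof}
Put $N_{ts}=\mathbf 1_{\{t=s\}}I_n-XP_{ts}$, so that $\|N_{ts}\|_\op\lesssim1$
and $\tr N_{ts}=nK_{ts}$. Taking $\dot X=e_ie_j^\top$ in \eqref{eq:derivative}
gives
\[
\partial_{ij}h_t=\sum_s\bigl(-H_{js}P_{ts}e_i+F_{is}Q_{ts}e_j\bigr),\qquad
\partial_{ij}(Xh_t)=\sum_s\bigl(H_{js}N_{ts}e_i+F_{is}XQ_{ts}e_j\bigr).
\]
We have $\sum_{i,j}\|H_{js}P_{ts}e_i\|^2=\|h_s\|^2\|P_{ts}\|^2
\le n\|h_s\|^2\|P_{ts}\|_\op^2$, and similarly for the other three terms. So
\eqref{eq:size} and $p\le\gamma n$ give the bounds on $\partial H$, $U$ and
$\partial U$, and with them regularity. Summing the same two formulas over one
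index gives
\begin{align*}
(\dv H)_{it}&=(FW^\top)_{it}-e_i^\top\textstyle\sum_sP_{ts}^\top h_s,\\
(\dv'U)_{jt}&=n(HK^\top)_{jt}+e_j^\top\textstyle\sum_sQ_{ts}^\top X^\top u^s,\\
S_{it}&=n(FA^\top)_{it}+e_i^\top\textstyle\sum_sN_{ts}^\top Xh_s.
\end{align*}
By \eqref{eq:size}, the three sums over $s$ are vectors of norm
$\lesssim n^{-1/2}$, $\lesssim1$ and $\lesssim\sqrt n$, respectively.
\end{proof}

The second lemma uses two classical facts about a regular function $f$ of
$x\sim N(0,I_p)$. The Gaussian Poincar\'e inequality
\citep[Theorem~3.20]{BLM13} states that
$\E\|f-\E f\|^2\le\E\|\nabla f\|^2$. For $f$ with values in $\R^p$ and
$\delta(f)=x^\top f-\tr\nabla f$, the second-order Stein formula
\citep{Stein81,BZ21} states that
\[
\E\,\delta(f)^2=\E\|f\|^2+\E\tr\bigl[(\nabla f)^2\bigr].
\]
For smooth compactly supported $f$, this follows from
$\partial_j\delta(f)=f_j+\delta(\partial_jf)$ and two uses of the integration by
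parts $\E[\delta(f)\varphi]=\E[f^\top\nabla\varphi]$. It extends to regular $f$
by density. Together the two facts give
\begin{equation}\label{eq:stein}
\E\,\delta(f)^2\le2\,\E\|\nabla f\|^2\qquad\text{whenever }\E f=0.
\end{equation}

\begin{lemma}[Two approximations of the divergence]\label{lem:div}
Let $V(X)\in\R^{p\times k}$ be regular, with $k\le2T$.
\begin{enumerate}
\item[(a)] If $Z$ has $i$th row $x_i^\top\E_iV$, then
$\|XV-\dv V-Z\|_{L^2}^2\le2\|\partial V\|_{L^2}^2$.
\item[(b)] There is a random matrix $B\in\R^{n\times p}$ such that every fixed
moment of $\|B\|_\op/\sqrt n$ is at most $C$, and
$\|BV-\dv V\|_{L^2}^2\le(2k+4)\|\partial V\|_{L^2}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a column of $V$, and let $\delta_i$ and $\nabla_i$ act on $x_i$ with
the other rows fixed. Note that $\sum_i\|\nabla_if\|^2=\|\partial f\|^2$.

(a) The $i$th entry of the corresponding column of $XV-\dv V-Z$ is
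$\delta_i(f-\E_if)$. Apply \eqref{eq:stein} in $x_i$, and sum over $i$ and over
the columns.

(b) Let $\Pi_i$ be the orthogonal projection onto the column space of $\E_iV$.
It has rank at most $k$ and does not depend on $x_i$. Let $B$ have $i$th row
$x_i^\top(I_p-\Pi_i)$. Then
\[
(Bf-\dv f)_i=\delta_i\bigl((I_p-\Pi_i)f\bigr)-\tr(\Pi_i\nabla_if).
\]
Since $\E_i[(I_p-\Pi_i)f]=0$, the first term has second moment at most
$2\E_X\|\nabla_if\|^2$ by \eqref{eq:stein}. The square of the second is at most
$k\|\nabla_if\|^2$ by Cauchy--Schwarz. Summing gives the error bound. Finally,
\[
\|B\|_\op\le\|X\|_\op+\Bigl(\sum_i\|\Pi_ix_i\|^2\Bigr)^{1/2}.
\]
Given the other rows, $\|\Pi_ix_i\|^2$ is chi-square with at most $k$ degrees of
freedom. By Minkowski's inequality, every fixed moment of
$n^{-1}\sum_i\|\Pi_ix_i\|^2$ is therefore at most $C$.
\end{proof}

\subsection{Control of $R_1,\dots,R_4$}\label{app:first}

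\begin{proposition}\label{prop:first}
$\E|R_m|\le C/\sqrt n$ for $m=1,2,3,4$.
\end{proposition}

\begin{proof}
By \eqref{eq:size} and Lemma~\ref{lem:chain}, $\|b\|+\|\partial b\|\lesssim1$.
For $m\ge2$ it suffices to prove $\E_X|R_m|\le C\Lambda/\sqrt n$, since
$\E\Lambda\le C$.

\medskip\noindent\textbf{The term $R_1$.}
In this step we also average over the noise. Write
$\ell(y,a)=\int_0^a\ell'(y,s)\,ds$ with $\ell'$ jointly measurable, where
$|\ell'|\le1$ in case (i) and $\ell'(y,s)=2(s-y)$ in case (ii). The centered
i.i.d.\ average
\[
d(\mu,s)=\frac1n\sum_i\ell'(\mu+\ep_i,s)-\E\,\ell'(\mu+\ep_1,s)
\]
satisfies $\E\,d(\mu,s)^2\le\max(1,4\zeta)/n$ for all $\mu,s\in\R$. By Fubini's
theorem, $R_1=\E_g\int_0^{g^\top b}d(g^\top b^*,s)\,ds$. Now $g$ is independent
of $\ep$, and $\E(g^\top b)^4=3\E\|b\|^4\le C$. The Cauchy--Schwarz and Markov
inequalities give
\[
\E|R_1|\le\int_\R\P\bigl(|g^\top b|\ge|s|\bigr)^{1/2}
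\bigl(\E\,d(g^\top b^*,s)^2\bigr)^{1/2}ds
\le\frac C{\sqrt n}\int_\R\min(1,s^{-2})\,ds\le\frac C{\sqrt n}.
\]

\medskip\noindent\textbf{The term $R_2$.}
By \eqref{eq:increment} and Cauchy--Schwarz in $g$,
\[
|\rho_i(w)-\rho_i(w')|\le(\lambda_i+2\|b^*\|+\|w\|+\|w'\|)\,\|w-w'\|.
\]
The Poincar\'e inequality in each row gives
$\sum_i\|b-\E_ib\|_{L^2}^2\le\|\partial b\|_{L^2}^2\le C$. Hence
\[
\E_X|R_2|\le\frac Cn\sum_i\lambda_i\|b-\E_ib\|_{L^2}\le\frac{C\Lambda}{\sqrt n}.
\]

\medskip\noindent\textbf{The term $R_3$.}
Let $\xi_i=\ell(y_i,\bar z_i)$ and $\Delta_i=\mathrm{Id}-\E_i$. Since
$\E_i\xi_i=\rho_i(\E_ib)$, we have $nR_3=\sum_i\Delta_i\xi_i$. The operators
$\Delta_i$ are commuting orthogonal projections on $L^2$, so
\begin{equation}\label{eq:swap}
n^2\,\E_XR_3^2=\sum_{i,l}\E_X\bigl[(\Delta_l\xi_i)(\Delta_i\xi_l)\bigr]
\le\sum_{i,l}\E_X(\Delta_l\xi_i)^2.
\end{equation}
Put $\omega_i=\lambda_i+2|x_i^\top b^*|+2|x_i^\top\E_ib|$. For $l\ne i$, the row
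$x_l$ enters $\xi_i$ only through $\E_ib$. Thus \eqref{eq:increment} gives
$|\partial_{lj}\xi_i|\le\omega_i|x_i^\top\E_i\partial_{lj}b|$, as well as
$|\xi_i|\le\omega_i|x_i^\top\E_ib|$. Bound the term $l=i$ by $\E_X\xi_i^2$ and
the others by the Poincar\'e inequality in $x_l$:
\begin{align*}
\sum_l\E_X(\Delta_l\xi_i)^2
&\le\E_X\Bigl[\omega_i^2\Bigl((x_i^\top\E_ib)^2
+\sum_{l\ne i}\sum_j(x_i^\top\E_i\partial_{lj}b)^2\Bigr)\Bigr]\\
&\le C\,\E_X\Bigl[\bigl(\lambda_i^2+\E_i\|b\|^2\bigr)\,
\E_i\bigl(\|b\|^2+\|\partial b\|^2\bigr)\Bigr]\le C\lambda_i^2.
\end{align*}
For the second line we integrated over $x_i$, using
$\E[(g^\top w)^2(g^\top w')^2]\le3\|w\|^2\|w'\|^2$ and Jensen's inequality.
Summing over $i$ gives $\E_XR_3^2\le C\Lambda^2/n$.

\medskip\noindent\textbf{The term $R_4$.}
Lemma~\ref{lem:div}(a) gives $\|Xb-\dv b-\bar z\|_{L^2}\le C$, and
Lemma~\ref{lem:chain} gives $\|\dv b-FW^\top e_{t+1}\|_{L^2}\le C$. Therefore
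$\|\widetilde z-\bar z\|_{L^2}\le C$, and $\|\bar z\|_{L^2}\le C\sqrt n$ by
\eqref{eq:z-size}. Now \eqref{eq:compare} and Cauchy--Schwarz give
$\E_X|R_4|\le C\Lambda/\sqrt n$.
\end{proof}

\subsection{Control of the covariance-free correction}\label{app:second}

\begin{proposition}\label{prop:weights}
$\|F(\hW-W)^\top\|_{L^{3/2}}\le C$.
\end{proposition}

\begin{proof}
Let $U=XH$, let $Y\in\R^{p\times T}$ have $j$th row $c_j^\top\E'_jU$, and define
the regular function
\[
M=\frac{X^\top U-Y}{n},\qquad\text{that is,}\qquad
e_j^\top M=\frac1n\,c_j^\top(U-\E'_jU).
\]

\medskip\noindent\textbf{The value of $M$.}
Part (a) of Lemma~\ref{lem:div} holds in all dimensions, so it applies with
$X^\top$ in place of $X$. It gives
$\|nM-\dv'U\|_{L^2}\le\sqrt2\,\|\partial U\|_{L^2}$. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:M-value}
\|M-HK^\top\|_{L^2}\le C/\sqrt n.
\end{equation}

\medskip\noindent\textbf{The divergence of $M$.}
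Since $\partial_{ij}c_j=e_i$ and $\partial_{ij}\E'_jU=0$, the product rule gives
the exact identity
\[
n\dv M=S+\sum_j(U-\E'_jU).
\]
By Cauchy--Schwarz and the Poincar\'e inequality in each column, the last sum
has $L^2$ norm at most $\sqrt p\,\|\partial U\|_{L^2}\le Cn$. By
Lemma~\ref{lem:chain},
\begin{equation}\label{eq:M-div}
\|\dv M-FA^\top\|_{L^2}\le C.
\end{equation}

\medskip\noindent\textbf{The gradient of $M$.}
First,
$\|\partial(X^\top U)\|\le\sqrt p\,\|U\|+\|X\|_\op\|\partial U\|\lesssim n$.
Next, the derivative $\partial_{im}$ of the $j$th row of $Y$ is
$e_i^\top\E'_jU$ if $m=j$, and $c_j^\top\E'_j\partial_{im}U$ otherwise.
Integrating over $c_j$ and using Jensen's inequality,
\[
\|\partial Y\|_{L^2}^2\le p\bigl(\|U\|_{L^2}^2+\|\partial U\|_{L^2}^2\bigr)\le Cn^2.
\]
Hence $\|\partial M\|_{L^2}\le C$.

\medskip\noindent\textbf{Conclusion.}
Apply Lemma~\ref{lem:div}(b) to $V=[H,M]$. By Lemma~\ref{lem:chain} and
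\eqref{eq:M-div}, the resulting matrix $B$ satisfies
\[
\|BH-FW^\top\|_{L^2}+\|FA^\top-BM\|_{L^2}\le C.
\]
Since $\hW^\top=A^\top K^{-\top}$,
\[
F(\hW-W)^\top
=(FA^\top-BM)K^{-\top}+B(M-HK^\top)K^{-\top}+(BH-FW^\top).
\]
The matrices $FA^\top-BM$, $\sqrt n\,(M-HK^\top)$ and $BH-FW^\top$ have $L^2$
norm at most $C$, the second by \eqref{eq:M-value}. The factors $\|K^{-1}\|$ and
$n^{-1/2}\|B\|_\op\|K^{-1}\|$ have $L^6$ norm at most $C$, by
\eqref{eq:weight-size} and Lemma~\ref{lem:div}(b). H\"older's inequality with
$\frac23=\frac12+\frac16$ finishes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:tilde}]
Apply Proposition~\ref{prop:first} to
$\widetilde\cR_t-\cR_t=R_1+R_2+R_3+R_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hat}]
By \eqref{eq:compare} and \eqref{eq:z-size},
\[
|\widehat\cR_t-\widetilde\cR_t|\le\frac{L^C\Lambda}{\sqrt n}\,\|F(\hW-W)^\top\|.
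\]
H\"older's inequality with exponents $3$ and $3/2$, together with
Proposition~\ref{prop:weights}, gives
$\E_X|\widehat\cR_t-\widetilde\cR_t|\le C\Lambda/\sqrt n$. Averaging over $\ep$
proves the first bound. Theorem~\ref{thm:tilde} then gives the second, and
Markov's inequality the third.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stop}]
The choice of $\widehat t$ gives
$\cR_{\widehat t}-\min_{t<T}\cR_t\le2\sum_{t<T}|\widehat\cR_t-\cR_t|$. Take
expectations and apply Theorem~\ref{thm:hat}.
\end{proof}

\end{document}
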